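\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\bm}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\bk}{\bm{\kappa}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\bP}{\bm{\Pi}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\res}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The Spectrum of Unreachability up to $\bm{\delta^1_6}$}
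\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume $ZF+AD+DC$. For a pointclass $\bG$, let $h(\bG)$ be the least ordinal which is not the length of a sequence of distinct $\bG$ sets. In \cite{Lev}, Levinson conjectured that every cardinal of uncountable cofinality between $\bm{\delta^1_4}$ and $\bm{\delta^1_6}$ is a value of $h$. We prove this conjecture. It follows from a formula which holds for every $n\geq 1$: if $\mu$ is a measure on $\bm{\delta^1_{2n+1}}$ and $\bG$ consists of the $\mu$-limits of $\bm{\Sigma^1_{2n+1}}$ sets, then $h(\bG)=j_\mu(\bm{\delta^1_{2n+1}})^+$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A pointclass is a collection of sets of reals which contains the clopen sets and is closed under continuous preimages. For a pointclass $\bG$, let $h(\bG)$ be the least $\lambda$ such that there is no sequence of distinct $\bG$ sets of length $\lambda$.
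\end{definition}

In the terminology of \cite{LNS}, $h(\bG)$ is the least $\bG$-unreachable ordinal. We assume $ZF+AD+DC$ throughout. Then $h(\bG)$ is a cardinal, and its cofinality is uncountable because countably many sequences can be merged into one. Most work on $h$ starts from a familiar pointclass and looks for its value. The first such computation is in \cite{Har}.

\begin{theorem}[Harrington]\label{harrington}
$h(\bm{\Pi^0_\beta})=\omega_1$ for $1\leq\beta<\omega_1$.
\end{theorem}

Kechris conjectured the values at the even projective levels. His conjecture was proved with inner model theory, in \cite{Hj96} for $n=0$ and in \cite{Sar21} for all $n$.

\begin{theorem}[Hjorth, Sargsyan]\label{even}
$h(\bm{\Sigma^1_{2n+2}})=\bm{\delta^1_{2n+2}}$.
\end{theorem}

The paper \cite{LNS} went beyond the projective sets. It introduced a way of coding a set of reals by a \emph{set} of conditions in the extender algebra of a mouse.

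\begin{theorem}[Levinson, Neeman, Sargsyan]
If $V=L(\R)$ and $\bG$ is inductive-like, then $h(\bG)=\bm{\delta_\Gamma^+}$.
\end{theorem}

Levinson \cite{Lev} applied this coding to the pointclasses $\bm{\Gamma_{2n+1,m}}$, whose definition is recalled in Section \ref{pointclasses}, and to their union $\bm{\Gamma_{2n+1}}$. Here $\bm{\kappa^1_{2n+3}}$ is the predecessor of $\bm{\delta^1_{2n+3}}$.

\begin{theorem}[Levinson]\label{levinson}
$h(\bm{\Gamma_{1,m}})=\aleph_{m+2}$, $h(\bm{\Gamma_{2n+1}})=\bm{\delta^1_{2n+3}}$, and $h(\bm{\Gamma_{2n+1,m}})<\bm{\kappa^1_{2n+3}}$.
\end{theorem}

This paper is about the inverse problem of deciding which cardinals are values of $h$. The theorems above show that every uncountable successor cardinal up to $\bm{\delta^1_4}=\aleph_{\omega+2}$ is a value. Beyond that point they leave most cardinals untouched. Jackson \cite{Jac99} showed that $\bm{\delta^1_5}=\aleph_{\omega^{\omega^\omega}+1}$, and the pointclasses $\bm{\Gamma_{3,m}}$ supply only one $\omega$-sequence of values below it. Levinson conjectured in the last section of \cite{Lev} that there are no gaps.

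\begin{conjecture}[Levinson]\label{conj}
If $\lambda$ is a cardinal between $\bm{\delta^1_4}$ and $\bm{\delta^1_6}$ and $cof(\lambda)>\omega$, then $\lambda=h(\bG)$ for some pointclass $\bG$.
\end{conjecture}

We prove Conjecture \ref{conj}.

\begin{theorem}\label{spectrum}
An infinite cardinal $\lambda\leq\bm{\delta^1_6}$ is a value of $h$ if and only if $cof(\lambda)>\omega$.
\end{theorem}

The missing pointclasses come from measures. By a measure we mean a countably complete ultrafilter, possibly principal. For a measure $\mu$ on $X$, we write $j_\mu(\alpha)$ for the order type of $\alpha^X/\mu$, and $\forall^*_\mu$ for ``for $\mu$-almost all.''

\begin{definition}
Let $\mu$ be a measure on $\bm{\delta^1_{2n+1}}$. The pointclass $\bG_\mu$ consists of the sets $\{y:\forall^*_\mu\beta\ (y\in D_\beta)\}$, where $\langle D_\beta:\beta<\bm{\delta^1_{2n+1}}\rangle$ is any sequence of $\bm{\Sigma^1_{2n+1}}$ sets.
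\end{definition}

\begin{theorem}\label{formula}
Let $n\geq1$ and let $\mu$ be a measure on $\bm{\delta^1_{2n+1}}$. Then $h(\bG_\mu)=j_\mu(\bm{\delta^1_{2n+1}})^+$.
\end{theorem}

Theorem \ref{spectrum} follows from Theorem \ref{formula} and the representation of the cardinals below $\bm{\delta^1_5}$ obtained in \cite{JK}; see also \cite{JL}.

\begin{theorem}[Jackson, Khafizov]\label{jk}
Every successor cardinal strictly between $\bm{\delta^1_3}$ and $\bm{\delta^1_5}$ equals $j_\mu(\bm{\delta^1_3})$ for some measure $\mu$ on $\bm{\delta^1_3}$.
\end{theorem}

Our proof of Theorem \ref{formula} uses the coding of \cite{LNS} to inject a sequence of $\bG_\mu$ sets into an ordinal of a direct limit of mice. The new step is to bound that ordinal by an ultrapower. The model for this step is Hjorth's boundedness lemma for iterations \cite{Hj01}, which treats mice with one Woodin cardinal.

\section{Background}

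We take for granted the descriptive set theory of \cite{Mos} and the inner model theory of \cite{Ste10}. Section \ref{pointclasses} lists the facts about projective sets that we need, Section \ref{mice} the facts about mice, and Section \ref{ea} those about the extender algebra.

Fix $n\geq1$. Write $\bS$, $\bP$, $\bD$ for $\bm{\Sigma^1_{2n+1}}$, $\bm{\Pi^1_{2n+1}}$, $\bm{\Delta^1_{2n+1}}$. Let $\bd=\bm{\delta^1_{2n+1}}$, and let $\bk=\bm{\kappa^1_{2n+3}}$, the least Suslin cardinal above $\bd$. A subset of $HC$ is said to be in a pointclass if its set of codes is.

\subsection{The Odd Projective Pointclasses}\label{pointclasses}

The following results can be found in \cite{Mos}, \cite{Kec73}, \cite{Kec78}, and \cite{Jac10}.

\begin{fact}\label{dst}\leavevmode
\begin{enumerate}
\item\label{bdd} $\bd$ and $\bd^+$ are regular. A wellfounded $\bS$ relation has rank less than $\bd$. A regular $\bP$-norm is bounded below $\bd$ on every $\bS$ subset of its domain.
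\item\label{union} Every $\bm{\Sigma^1_{2n+2}}$ set is the union of an increasing $\bd$-sequence of $\bD$ sets.
\item\label{category} Every set of reals has the Baire property, and wellordered unions of meager sets are meager. $\bS$ and $\bP$ are closed under the quantifier ``for comeager many.''
\item\label{kunen} (Kunen) The $\omega$-club filter $\C$ on $\bd$ is a measure, and $j_\C(\bd)=\bd^+$.
\end{enumerate}
\end{fact}

Fix a complete $\Pi^1_{2n+1}$ set $G$ and a regular $\Pi^1_{2n+1}$-scale $\langle\psi_l:l<\omega\rangle$ on it. The norm $\psi_0$ maps $G$ onto $\bd$. We write $|v|=\beta$ to mean that $v\in G$ and $\psi_0(v)=\beta$. Applying the Uniform Coding Lemma to indices for $\bS$ sets gives the next fact.

\begin{fact}\label{coding}
There is a $\Sigma^1_{2n+1}$ relation $V$ with the following property. For every sequence $\langle D_\beta:\beta<\bd\rangle$ of $\bS$ sets there is a real $a$ such that $D_{|v|}=\{y:V(a,v,y)\}$ for all $v\in G$.
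\end{fact}

We then say that $a$ codes the sequence.

Let $u_1,u_2,\dots$ be the uniform indiscernibles. A set $A$ is in $\bm{\Gamma_{2n+1,m}}$ if there are a real $x$ and a formula $\phi$ such that
\[
y\in A\iff M_{2n}(x,y)\models\phi(x,y,u_1,\dots,u_m).
\]
The union $\bm{\Gamma_{2n+1}}$ of these pointclasses equals $\Game^{2n+1}({<}\omega^2\text{-}\bm{\Pi^1_1})$; see \cite{Nee} and \cite{Lev}. It contains $\bm{\Pi^1_{2n+2}}$ and is contained in $\bm{\Delta^1_{2n+3}}$. The next fact follows from \cite{Ste83} and the third periodicity theorem.

\begin{fact}\label{scale}
A complete $\bm{\Pi^1_{2n+2}}$ set $H$ has a regular scale $\langle\varphi_l:l<\omega\rangle$ such that each relation $\varphi_l(w)\leq\varphi_l(w')$ is in $\bm{\Gamma_{2n+1}}$.
\end{fact}

Fix such a set and scale. Since $H$ is not $\lambda$-Suslin for any $\lambda<\bk$, every $\zeta<\bk$ is below the length of some $\varphi_l$.

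\subsection{Mice and Iterations}\label{mice}

Let $z$ be a real and $M=M_{2n+1}(z)$. An \emph{iterate} of $M$ is the last model of a countable stack of countable normal trees, played by the iteration strategy of $M$, with no drop on the main branch. Iteration maps fix the $u_i$, and the direct limit of a countable stack is wellfounded. The least Woodin cardinal of an iterate $P$ is denoted by $\delta_P$.

Call a countable passive premouse $S$ \emph{short} if its height is not Woodin in $M_{2n}(S)$. In that case $\Q(S)$ is the least initial segment of $M_{2n}(S)$ over which a failure of Woodinness is definable.

A set $A$ is \emph{captured} at the least Woodin if there are $m$ and a formula $\vartheta$ such that
\[
y\in A\iff P[g]\models\vartheta(y,z,u_1,\dots,u_m)
\]
whenever $P$ is an iterate, $g$ is generic over $P$ for a poset of size at most $\delta_P$ in $P$, and $y\in P[g]$. Capturing at the second Woodin is defined in the same way.

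For the following, see \cite{Ste95a}, Section 6 of \cite{Ste10}, \cite{Sar13}, and the background sections of \cite{Sar21} and \cite{Lev}.

\begin{fact}\label{imt}\leavevmode
\begin{enumerate}
\item\label{qstr} Let $\T$ be a countable normal tree of limit length on an iterate $P$, below $\delta_P$ and played by the strategy. Let $b$ be the branch chosen by the strategy. If $\M(\T)$ is short, then $\Q(b,\T)=\Q(\M(\T))$. Otherwise $b$ does not drop and $i^\T_b(P|\delta_P)=\M(\T)$. The set of pairs $(S,\Q(S))$ is $\Sigma^1_{2n+2}$.
\item\label{unique} A normal tree has at most one cofinal wellfounded branch with a given $\Q$-structure. The same holds for arbitrary cofinal branches if the $\Q$-structure is a proper initial segment of the wellfounded parts of their models.
\item\label{capture} A set in $\bm{\Gamma_{2n+1}}$ whose real parameter is recursive in $z$ is captured at the least Woodin. Every $\Sigma^1_{2n+1}(z)$ set is captured at the second Woodin.
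\item\label{c2n} Every countable $\Sigma^1_{2n+2}(x)$ set of reals is contained in $M_{2n}(x)$.
\item\label{system} The iterates by trees below the least Woodin form a directed system $\I$ under the iteration maps. Each $P\in\I$ is determined by $P|\delta_P$. If $\pi_{P,\infty}:P\to M_\infty$ are the maps into the direct limit, then $\pi_{M,\infty}(\delta_M)\leq\bk$.
\end{enumerate}
\end{fact}

We also need a standard lemma on agreement between branches; compare Lemma 6.25 of \cite{SW}.

\begin{lemma}\label{zipper}
Let $b$ and $c$ be cofinal, wellfounded, non-dropping branches of a normal tree $\T$. If $i^\T_b(\eta)=i^\T_c(\eta)<\delta(\T)$, then $i^\T_b\res\eta=i^\T_c\res\eta$.
\end{lemma}
\begin{proof}
Let $\xi=i_b^\T(\eta)$, and let $\alpha$ be least with $\nu(E_\alpha)>\xi$. Let $\beta+1$ be the least element of $b$ above $\alpha$. The range of $i^\T_b$ omits the interval $[\crit(E_\beta),\nu(E_\beta))$, so $\crit(E_\beta)>\xi$. By normality, the $\T$-predecessor of $\beta+1$ is $\alpha$. Thus $\alpha\in b$ and $\crit(i^\T_{\alpha,b})>\xi$. The same holds for $c$. So both maps agree with $i^\T_{0,\alpha}$ below $\eta$.
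\end{proof}

\subsection{The Extender Algebra}\label{ea}

Let $R$ be a countable premouse satisfying $ZFC$. An extender $E$ on the sequence of $R$ is \emph{eligible} if $\nu(E)$ is inaccessible in $R$ and $\nu(E)>\crit(E)$. Consider the formulas in $R$ of the infinitary propositional language which describes one real. Each eligible $E$ contributes the axioms
\begin{equation}\label{axiom}
\bigvee\big(i_E(X)\cap R|\nu(E)\big)\rightarrow\bigvee X,
\end{equation}
where $X\in R$ is a set of formulas contained in $R|\crit(E)$. Let $Ea(R)$ be the resulting Lindenbaum algebra, as computed in $R$.

For an iterate $P$, put $Ea_P=Ea(P|\delta_P)$. Let $Ea'_P$ be the analogous algebra at the second Woodin of $P$, formed using only critical points above $\delta_P$. We identify a generic filter with the real it describes, and we view that real as a triple $e=\langle e_0,e_1,e_2\rangle$. A \emph{generic pair} is a pair generic for the product of the algebra with itself.

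A normal tree is \emph{nice} if each of its extenders is eligible in the model from which it is taken. A nice tree has no drops. The next fact is due to Woodin; see Section 7.2 of \cite{Ste10}.

\begin{fact}\label{woodin}
Let $P$ be an iterate. Then $Ea_P$ is $\delta_P$-c.c.\ in $P$. Every real can be made generic for the image of $Ea_P$ by a countable nice tree below $\delta_P$. Every real can be made generic for the image of $Ea'_P$ by a countable tree above $\delta_P$.
\end{fact}

Suppose $F\in P$ and $F\subseteq P|\delta_P$. We call $\kappa<\delta_P$ \emph{$F$-reflecting} if there are eligible extenders $E$ with critical point $\kappa$ and $\nu(E)$ arbitrarily large below $\delta_P$ such that
\[
i_E(F\cap P|\kappa)\cap P|\nu(E)=F\cap P|\nu(E).
\]
Such a $\kappa$ exists because $\delta_P$ is Woodin.

\section{Limits along a Measure}

Fix a measure $W$ on $\bd$ for which every bounded set is null. In this section ``almost all'' refers to $W$.

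\begin{definition}
A set $A$ is a $W$-limit if there is a sequence $\langle A_\beta:\beta<\bd\rangle$ of $\bD$ sets such that $A=\{y:\forall^*_W\beta\ (y\in A_\beta)\}$.
\end{definition}

Most of our work goes into the following bound. We write $U_y=\{x:(y,x)\in U\}$.

\begin{theorem}\label{bound}
Suppose $U\subseteq\R\times\R$ is a $W$-limit and there is a sequence of distinct sections of $U$ of length $\zeta$. Then $\zeta$ injects into an ordinal less than $j_W(\bd)$.
\end{theorem}

Sections \ref{approx} and \ref{pinned} contain preparations. In Section \ref{sets} we code the sections by sets of conditions, and so inject $\zeta$ into an ordinal $\eta_\infty$ of $M_\infty$. In Section \ref{directlimit} we show that equality between codes for ordinals below $\eta_\infty$ is again given by a $W$-limit. Section \ref{boundedness} bounds the number of classes of such an equivalence relation. The theorems are assembled in Section \ref{main}.

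The argument passes through mice twice because the two halves need different iteration trees. The coding needs a directed system, and hence comparison trees, which may drop. The boundedness argument needs trees which never drop.

\subsection{Approximations}\label{approx}

\begin{lemma}\label{filtration}
Let $\langle X_\beta:\beta<\bd\rangle$ be a sequence of $\bP$ sets. There is a family $\langle X^t_\beta:\beta,t<\bd\rangle$ of $\bD$ sets, increasing in $t$, such that $X_\beta=\bigcup_tX^t_\beta$ and every $\bS$ subset of $X_\beta$ is contained in some $X^t_\beta$.
\end{lemma}
\begin{proof}
By Fact \ref{coding}, $\{(v,y):v\in G\wedge y\in X_{|v|}\}$ is in $\bP$. Let $\chi$ be a regular $\bP$-norm on it, and put
\begin{align*}
Y^t_\beta&=\{y:\forall v\,(|v|=\beta\rightarrow\chi(v,y)<t)\},\\
Z^t_\beta&=\{y:\exists v\,(|v|=\beta\wedge\chi(v,y)<t)\}.
\end{align*}
Then $Y^t_\beta\in\bP$, $Z^t_\beta\in\bS$, and $Y^t_\beta\subseteq Z^t_\beta\subseteq X_\beta$. By boundedness, every $\bS$ subset of $X_\beta$ lies in some $Y^t_\beta$. Given $\beta$ and $t$, let $t_0=t$ and let $t_{k+1}\geq t_k$ be least with $Z^{t_k}_\beta\subseteq Y^{t_{k+1}}_\beta$. The set $X^t_\beta=\bigcup_kY^{t_k}_\beta=\bigcup_kZ^{t_k}_\beta$ is as required.
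\end{proof}

\begin{corollary}\label{separation}
Suppose $\langle(E^0_\beta,E^1_\beta):\beta<\bd\rangle$ is a sequence of pairs of disjoint $\bS$ sets. There is a $W$-limit which contains each real that is in almost all $E^1_\beta$ and omits each real that is in almost all $E^0_\beta$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{filtration} to the complements $X_\beta$ of the $E^0_\beta$. For each $\beta$ take the first $X^t_\beta$ which contains $E^1_\beta$, and form the limit of these sets.
\end{proof}

\begin{lemma}\label{fubini}
Let $A$ be the $W$-limit of $\langle A_\beta:\beta<\bd\rangle$, and let $f$ be a Borel map from a Polish space to $\R$. If $f^{-1}(A)$ is comeager, then so is $f^{-1}(A_\beta)$ for almost all $\beta$.
\end{lemma}
\begin{proof}
Suppose not. By countable completeness, there is a nonempty basic open set $O$ such that $f^{-1}(A_\beta)\cap O$ is meager for almost all $\beta$. The union of these meager sets is meager, and it contains $f^{-1}(A)\cap O$. This is a contradiction.
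\end{proof}

The next lemma is a case of Martin's analysis of the envelope of a pointclass.

\begin{lemma}\label{envelope}
Every $W$-limit is in $\bm{\Gamma_{2n+1}}$.
\end{lemma}
\begin{proof}
Let $A$ be the limit of $\langle A_\beta:\beta<\bd\rangle$. Let $a$ compute codes for this sequence and for the sequence of complements. For a set $B$ and a real $x$, let $B^x$ be the set of indices $k$ such that $\{k\}^x$ is a real in $B$.

Suppose $x\geq_Ta$. The set $\{A_\beta^x:\beta<\bd\}$ is $\Sigma^1_{2n+2}(x)$. It is wellorderable, hence countable. By countable completeness, it has $A^x$ as an element. So $A^x\in M_{2n}(x)$ by Fact \ref{imt}(\ref{c2n}). Therefore $A^x$ is definable in $M_{2n}(x)$ from $x$ and finitely many $u_i$.

There are only countably many definitions. By $AD$, one of them works for all branches $x$ of some pointed perfect tree $T$. Given $y\in2^\omega$, let $x$ be the branch which follows $y$ at the splitting nodes of $T$. Then $x\equiv_T(T,y)$, so $M_{2n}(T,y)$ is a reorganization of $M_{2n}(x)$. It decides whether $y\in A$ by finding an index for $y$ relative to $x$ and applying the fixed definition of $A^x$.
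\end{proof}

We also approximate the iteration strategy. By Facts \ref{dst}(\ref{union}) and \ref{imt}(\ref{qstr}), the codes for short premice form the union of an increasing $\bd$-sequence of $\bD$ sets. Put $S\in Sh_\beta$ if comeager many enumerations of $S$ give a code in the $\beta$th set. By Fact \ref{dst}(\ref{category}), the sets $Sh_\beta\subseteq HC$ are in $\bD$, they increase, and their union is the set of short premice. In the same way, write the set of pairs $(S,\Q(S))$ as an increasing union of $\bD$ sets $\Q_\beta\subseteq HC$.

\begin{definition}
A countable normal tree $\T$ is $\beta$-guided if
\[
\big(\M(\T\res\lambda),\Q([0,\lambda]_T,\T\res\lambda)\big)\in\Q_\beta
\]
for every limit ordinal $\lambda<lh(\T)$.
\end{definition}

The set of $\beta$-guided trees is in $\bD$. A countable tree played by the strategy, with $\M(\T\res\lambda)$ short for all limit $\lambda<lh(\T)$, is $\beta$-guided for all large $\beta$. So it is $\beta$-guided for almost all $\beta$.

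\subsection{Pinned Conditions}\label{pinned}

The results of this subsection will be used in two situations. In the first, the scale is $\langle\varphi_l\rangle$ on $H$, the algebra is $Ea_P$, and $z$ computes the parameters of all the norms. In the second, the scale is $\langle\psi_l\rangle$ on $G$ and the algebra is $Ea'_P$. In both cases the set and the norm relations are captured at the relevant Woodin cardinal. We write out the first case. The second differs only in notation.

\begin{definition}
A condition $p$ in an iterate $P$ is $l$-pinned if it forces $e_0\in H$, and every generic pair $(e,e')$ below $(p,p)$ satisfies $\varphi_l(e_0)=\varphi_l(e'_0)$.
\end{definition}

Any two generic reals below an $l$-pinned condition $p$ form generic pairs with a common third one. So they give the same ordinal $\varphi_l(e_0)$, which we call $\val(p)$. By capturing, $P$ can define the set of $l$-pinned conditions and the prewellordering $\val(p)\leq\val(q)$. Iteration maps preserve both.

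Part (\ref{monotone}) below adapts an argument from \cite{Ste95b}. Part (\ref{stable}) is the stability argument of \cite{Sar21} and \cite{LNS}.

\begin{lemma}\label{pin}
Fix $l<\omega$.
\begin{enumerate}
\item\label{dense} A generic real $e$ with $e_0\in H$ satisfies an $l$-pinned condition.
\item\label{monotone} If $p\in P$ is $l$-pinned and $\pi:P\to P'$ is an iteration map, then $\val(p)\leq\val(\pi(p))$.
\item\label{stable} Suppose $\langle P_i:i<\omega\rangle$ is a stack of iterates with iteration maps $\pi_i:P_i\to P_{i+1}$. Suppose each $p_i\in P_i$ is $l$-pinned with value $\alpha$. Then $\val(\pi_i(p_i))=\alpha$ for all but finitely many $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{dense}) Let $q$ force $e_0\in H$. The generic filters are comeager in the Stone space of the algebra. By Fact \ref{dst}(\ref{category}), there is $p\leq q$ such that $\varphi_l(e_0)$ is constant on a comeager set below $p$. No condition below $(p,p)$ can force $\varphi_l(e_0)\neq\varphi_l(e'_0)$, so $p$ is $l$-pinned. Thus the $l$-pinned conditions are dense below $q$.

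(\ref{monotone}) Let $e$ be generic over $P$ below $p$. By (\ref{dense}), $e$ satisfies a decreasing sequence of conditions $p_k\leq p$ such that $p_k$ decides $e_0\res k$ and is $j$-pinned for every $j\leq k$. Choose $e^k$ generic over $P'$ below $\pi(p_k)$. Then the reals $e^k_0$ are in $H$ and converge to $e_0$. For each $j$, the ordinal $\varphi_j(e^k_0)$ is the same for all $k\geq j$, because $\pi(p_j)$ is $j$-pinned. For $j=l$ this ordinal is $\val(\pi(p))$. By lower semicontinuity of the scale, $\val(p)=\varphi_l(e_0)\leq\val(\pi(p))$.

(\ref{stable}) By (\ref{monotone}), $\val(p_{i+1})\leq\val(\pi_i(p_i))$. So the images of the $p_i$ in the direct limit are nonincreasing in that model's prewellordering of pinned conditions. They decrease strictly whenever $\val(\pi_i(p_i))>\alpha$. The direct limit is wellfounded, so this happens only finitely often.
\end{proof}

\subsection{Coding by Sets of Conditions}\label{sets}

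We begin with a setup which will be used twice. Its data are a $W$-limit $U\subseteq\R\times\R$, given by $\bD$ sets $\langle U^\beta:\beta<\bd\rangle$, an ordinal $\zeta<\bk$, and a sequence $\langle B_\alpha:\alpha<\zeta\rangle$ of nonempty sets of reals.

Choose $l$ such that $\varphi_l$ has length at least $\zeta$. The Coding Lemma gives a $\bm{\Sigma^1_{2n+3}}$ choice set for the $B_\alpha$ along $\varphi_l$. Placing the witness for that set in a third coordinate, we obtain $D\in\bm{\Pi^1_{2n+2}}$ such that:
\begin{itemize}
\item if $e\in D$, then $e_0\in H$, $\varphi_l(e_0)<\zeta$, and $e_1\in B_{\varphi_l(e_0)}$;
\item every $\alpha<\zeta$ equals $\varphi_l(e_0)$ for some $e\in D$.
\end{itemize}

Let $R$ be a countable premouse satisfying $ZFC$, over any real. Define $F_\beta(R)$ to be the set of pairs $(q,r)$ of formulas in $R$ such that $(e'_1,e_1)\in U^\beta$ for comeager many pairs $(e,e')$ below $(q,r)$. Here category is taken in the square of the Stone space of $Ea(R)$. For each $\beta$, the relation $x\in F_\beta(R)$ is in $\bD$. Let $a$ be a real coding this sequence of relations.

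By Lemma \ref{envelope}, $U\in\bm{\Gamma_{2n+1}}$. Choose a real $z$ which computes $a$ and the parameters of $U$, $D$, $H$, and the norms $\varphi_j$. Let $M=M_{2n+1}(z)$.

For $P\in\I$, call $r\in Ea_P$ \emph{good} if it is $l$-pinned and forces $e\in D$. By Fact \ref{woodin} and Lemma \ref{pin}(\ref{dense}), for each $\alpha<\zeta$ some countable nice tree on $P$ leads to a model with a good condition of value $\alpha$.

Let $F^P$ be the set of pairs $(q,r)$ of formulas in $P|\delta_P$ such that $e_1\in U_{e'_1}$ for every generic pair $(e,e')$ with $e\models q$ and $e'\models r$. By capturing, $F^P\in P$, and an iteration map from $P$ to $P'$ sends $F^P$ to $F^{P'}$.

\begin{lemma}\label{Fapprox}
For each $P\in\I$, $F_\beta(P|\delta_P)=F^P$ for almost all $\beta$.
\end{lemma}
\begin{proof}
If $(q,r)\in F^P$, then $(q,r)\in F_\beta(P|\delta_P)$ for almost all $\beta$ by Lemma \ref{fubini}. Otherwise some stronger pair of conditions forces $e_1\notin U_{e'_1}$. Applying Lemma \ref{fubini} to the complement of $U$ shows that $(q,r)\notin F_\beta(P|\delta_P)$ for almost all $\beta$. There are only countably many pairs.
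\end{proof}

This completes the setup. For the rest of this subsection and the next, let $\langle A_\alpha:\alpha<\zeta\rangle$ be a sequence of distinct sections of $U$, and take $B_\alpha=\{y:U_y=A_\alpha\}$.

Let $\kappa_P$ be the least $F^P$-reflecting cardinal of $P$, and let $\eta_P=(\kappa_P^+)^P$. Both are defined by fixed formulas over $(P|\delta_P,F^P)$. Put $\eta_\infty=\pi_{M,\infty}(\eta_M)$.

For a good condition $r$, let
\[
S^P_r=\{q\in P|\kappa_P:(q,r)\in F^P\}.
\]
A pair $(q,r)$ is in $F^P$ exactly when every generic $e\models q$ has $e_1\in A_{\val(r)}$. So $S^P_r$ depends only on $P$ and $\val(r)$.

The next two lemmas are the coding argument of \cite{LNS}. As in \cite{Lev}, we use a cardinal which reflects a predicate. We draw the reflection directly from the axioms (\ref{axiom}), so no backgrounded construction is needed.

\begin{lemma}\label{reflection}
Let $r\in P$ be good and let $e$ be generic over $P$. Then $e_1\in A_{\val(r)}$ if and only if $e$ satisfies some member of $S^P_r$.
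\end{lemma}
\begin{proof}
The implication from right to left was just noted. Suppose $e_1\in A_{\val(r)}$. Every $e'\models r$ which is generic over $P[e]$ has $e_1\in U_{e'_1}$. So there is $q$ with $e\models q$ and $(q,r)\in F^P$. Choose an extender $E$ witnessing that $\kappa_P$ is $F^P$-reflecting, with $q,r\in P|\nu(E)$. Let $Y$ be the set of formulas in $P|\kappa_P$ which are incompatible with $r$, and let
\[
X=\{\bar q\in P|\kappa_P:(\bar q,\bar r)\in F^P\text{ for some }\bar r\in P|\kappa_P\text{ with }\bar r\notin Y\}.
\]
If $\bar r$ witnesses $\bar q\in X$, then $\bar r\wedge r$ is a good condition with the same value as $r$, and $(\bar q,\bar r\wedge r)\in F^P$. Hence $X\subseteq S^P_r$.

A generic real satisfying $r$ satisfies no member of $Y$. By (\ref{axiom}), it satisfies no member of $i_E(Y)\cap P|\nu(E)$. So $r\notin i_E(Y)$. Since $(q,r)\in i_E(F^P\cap P|\kappa_P)$, it follows that $q\in i_E(X)$. Applying (\ref{axiom}) to $X$, we see that $e$ satisfies a member of $X$.
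\end{proof}

\begin{lemma}\label{inject}
$\zeta$ injects into $\eta_\infty$.
\end{lemma}
\begin{proof}
Call $P\in\I$ $\alpha$-stable if it has a good condition $r$ whose image in every iterate of $P$ in $\I$ has value $\alpha$. Iterates of $\alpha$-stable models are $\alpha$-stable.

Every model in $\I$ has an $\alpha$-stable iterate. Otherwise we could alternate forever between adding a good condition of value $\alpha$ and iterating so that its value changes. By Lemma \ref{pin}(\ref{monotone}), a value which has changed stays above $\alpha$. So the resulting stack would contradict Lemma \ref{pin}(\ref{stable}).

Let $S_\alpha=\pi_{P,\infty}(S^P_r)$, where $P$ is $\alpha$-stable and $r$ is good of value $\alpha$. Since $\I$ is directed, this does not depend on $P$.

Suppose $\alpha\neq\alpha'$. Choose $e$ with $e_1\in A_\alpha\mathbin{\triangle}A_{\alpha'}$. There is $P\in\I$ which is both $\alpha$-stable and $\alpha'$-stable and over which $e$ is generic. By Lemma \ref{reflection}, the two codes in $P$ differ. So $S_\alpha\neq S_{\alpha'}$.

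Thus $\alpha\mapsto S_\alpha$ injects $\zeta$ into the power set of $\pi_{M,\infty}(M|\kappa_M)$ in $M_\infty$. By $GCH$ in $M_\infty$, this set has size $\eta_\infty$ there.
\end{proof}

\subsection{Approximating the Direct Limit}\label{directlimit}

A \emph{name} for $\alpha<\eta_\infty$ is a real coding a pair $(P|\delta_P,\xi)$, where $P\in\I$ and $\pi_{P,\infty}(\xi)=\alpha$.

\begin{lemma}\label{names}
There is a $W$-limit $E\subseteq\R\times\R$ such that a pair of names is in $E$ if and only if they name the same ordinal.
\end{lemma}
\begin{proof}
For a countable premouse $R\models ZFC$, let $\eta_\beta(R)$ be the ordinal defined over $(R,F_\beta(R))$ by the formula which defines $\eta_P$. If the formula defines no ordinal, put $\eta_\beta(R)=0$.

The \emph{$\beta$-comparison} of two such premice $R$ and $R'$ is the following process. At successor stages we iterate away the least disagreement, and we stop if the two models are equal. At a limit stage, let $S$ be the part which has been lined up. If $S\notin Sh_\beta$, we stop. If $S\in Sh_\beta$, each tree $\T$ of limit length is continued by a cofinal wellfounded branch $b$ with $(S,\Q(b,\T))\in\Q_\beta$. The process may break down, but by Fact \ref{imt}(\ref{unique}) there is at most one way to run it.

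Suppose it stops at a countable stage, with trees $\T$ and $\T'$. Let $S$ be the common last model or the lined up part, according to the way it stopped. A \emph{completion} is a pair $(b,b')$ of non-dropping cofinal branches of $\T$ and $\T'$ such that both branches have $S$ as their model and
\[
i^\T_b(\eta_\beta(R))=\eta_\beta(S)=i^{\T'}_{b'}(\eta_\beta(R')).
\]
For a tree with a last model, the branch is its main branch.

Let $E^1_\beta$ be the set of pairs of codes for $(R,\xi)$ and $(R',\xi')$ such that $\xi<\eta_\beta(R)$, $\xi'<\eta_\beta(R')$, and the $\beta$-comparison has a completion with $i^\T_b(\xi)=i^{\T'}_{b'}(\xi')$. Define $E^0_\beta$ in the same way, with inequality in place of equality. Both sets are in $\bS$, since $Sh_\beta$, $\Q_\beta$, and $F_\beta$ are in $\bD$. By Lemma \ref{zipper}, the ordinals $i^\T_b(\xi)$ and $i^{\T'}_{b'}(\xi')$ do not depend on the completion. So $E^0_\beta$ and $E^1_\beta$ are disjoint.

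Now take two names, coming from $P,P'\in\I$. The true comparison of $P$ and $P'$ is countable and ends with a common iterate $P^*\in\I$. By Fact \ref{imt}(\ref{qstr}), the lined up part is short at every limit stage except possibly the last. So for almost all $\beta$, the $\beta$-comparison of $P|\delta_P$ and $P'|\delta_{P'}$ is the true one, possibly without its last branches. By Lemma \ref{Fapprox} applied to $P$, $P'$, and $P^*$, the true branches form a completion for almost all $\beta$.

Hence the pair of names is in almost all $E^1_\beta$ if they name the same ordinal, and in almost all $E^0_\beta$ otherwise. Corollary \ref{separation} gives $E$.
\end{proof}

\subsection{A Boundedness Lemma}\label{boundedness}

\begin{lemma}\label{classes}
Let $U$ be a $W$-limit, let $\zeta<\bk$, and let $\langle B_\alpha:\alpha<\zeta\rangle$ be a sequence of nonempty sets of reals. Suppose that for $y\in B_\alpha$ and $y'\in B_{\alpha'}$ we have $(y,y')\in U\iff\alpha=\alpha'$. Then $\zeta<j_W(\bd)$.
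\end{lemma}

The proof takes up this subsection. Carry out the setup of Section \ref{sets} for the new data $U$ and $\langle B_\alpha\rangle$. From now on $z$, $M$, $F_\beta$, $F^P$, and ``good'' refer to the new setup.

Let $P\in\I$. Let $X_P$ be the least set in $P$ which is a maximal antichain among the conditions $q$ with $(q,q)\in F^P$. By the chain condition, $X_P\in P|\delta_P$. Let $\theta_P$ be the least infinite cardinal of $P$ above the size of $X_P$. Then $\theta_P$ is defined by a fixed formula over $(P|\delta_P,F^P)$.

For a good condition $r$, let $o^P(r)$ be the rank of $r$ when the good conditions of $P$ are prewellordered by value. The function $o^P$ is in $P$ and is preserved by iteration maps.

\begin{claim}
$o^P(r)<\theta_P$.
\end{claim}
\begin{proof}
A good condition $r$ has $(r,r)\in F^P$, so it is compatible with some $q\in X_P$. Suppose $r$ and $r'$ are good and both compatible with $q$. A generic pair below $(q\wedge r,q\wedge r')$ shows that $\val(r)=\val(r')$. So in $P$ there are at most $|X_P|$ values.
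\end{proof}

Let $R_0=M|\delta_M$ and $\xi_{-1}=\theta_M$. A \emph{chain} is a finite or infinite sequence of pairs $(\T_i,\xi_i)$ such that for each $i$:
\begin{enumerate}[(a)]
\item $\T_i$ is a countable nice tree on $R_i$, possibly trivial, with last model $R_{i+1}$ and embedding $k_i:R_i\to R_{i+1}$;
\item\label{descend} $\xi_i<k_i(\xi_{i-1})$.
\end{enumerate}
The chain is \emph{true} if its trees, regarded as a stack on $M$, are played by the strategy. The finite true chains form a wellfounded tree $\mathbb{T}$.

\begin{claim}\label{lower}
The rank of $\mathbb{T}$ is at least $\zeta$.
\end{claim}
\begin{proof}
We show the following by induction on $\alpha<\zeta$. If a true chain $s$ leads to $P\in\I$ and its last ordinal is $o^P(r)$, where $\val(r)\geq\alpha$, then $s$ has rank at least $\alpha$.

Let $\alpha'<\alpha$. Choose a nice tree $\T$ on $P$, with embedding $\pi:P\to P'$, such that $P'$ has a good condition $r'$ of value $\alpha'$. By Lemma \ref{pin}(\ref{monotone}), $\val(\pi(r))\geq\alpha$. So $o^{P'}(r')<\pi(o^P(r))$. Thus $(\T,o^{P'}(r'))$ extends $s$ to a true chain, which has rank at least $\alpha'$ by induction. This completes the induction.

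Finally, for each $\alpha<\zeta$ there is a true chain of length one whose ordinal is $o^P(r)$ for a good $r$ of value $\alpha$.
\end{proof}

To bound the rank of $\mathbb{T}$ from above, we replace the strategy by a condition in $\bD$. Consider any $\beta$ with $F_\beta(R_0)=F^M$; almost all $\beta$ qualify. A \emph{$\beta$-chain} is a chain such that for each $i$:
\begin{enumerate}[(a),start=3]
\item\label{cases} either $\T_i$ is $\beta$-guided, or $\T_i=\U_i{}^\frown b_i$, where $\U_i$ is a $\beta$-guided tree of limit length and $R_{i+1}=\M(\U_i)$;
\item\label{elem} $k_i$ is elementary from $(R_i,F_\beta(R_i))$ to $(R_{i+1},F_\beta(R_{i+1}))$.
\end{enumerate}
By Fact \ref{imt}(\ref{qstr}) and Lemma \ref{Fapprox}, each finite true chain is a $\beta$-chain for almost all $\beta$. The converse can fail. The branch $b_i$ may be the wrong one, and $\M(\U_i)$ may be short. Nevertheless we have the following.

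\begin{claim}\label{wf}
There is no infinite $\beta$-chain.
\end{claim}
\begin{proof}
Suppose $\langle(\T_i,\xi_i):i<\omega\rangle$ is one. Let $\theta_i$ be the ordinal defined over $(R_i,F_\beta(R_i))$ by the formula defining $\theta_P$. By \ref{descend} and \ref{elem}, $k_i(\theta_i)=\theta_{i+1}$ and $\xi_i<\theta_{i+1}$.

We build a stack of true iterates $P_i$ of $M$, with iteration maps $\pi_i:P_i\to P_{i+1}$, such that:
\begin{itemize}
\item $R_i=P_i|\rho_i$ for a limit cardinal $\rho_i\leq\delta_{P_i}$ of $P_i$;
\item $\rho_{i+1}\leq\pi_i(\rho_i)$;
\item there is $p_i\in Ea'_{P_i}$ which is pinned for $\psi_0$ and has value $\beta$.
\end{itemize}
The last requirement can always be met by iterating above the least Woodin, using Fact \ref{woodin} and Lemma \ref{pin}(\ref{dense}). This does not disturb the first two. In particular it gives $P_0$.

Given $P_i$, regard the $\beta$-guided part of $\T_i$ as a tree on $P_i$. It is nice there too, since $\rho_i$ is a limit cardinal of $P_i$. By induction along the tree, each model of the tree on $R_i$ is an initial segment of the corresponding model of the tree on $P_i$, cut at a limit cardinal, and the embeddings agree. At limit stages the tree follows the strategy, by parts (\ref{qstr}) and (\ref{unique}) of Fact \ref{imt}, because the $\Q$-structures recorded in $\Q_\beta$ are the true ones.

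In the first case of \ref{cases}, take the last model of the tree on $P_i$. In the second case, take the model of the branch $c_i$ which the strategy chooses through $\U_i$. This branch does not drop because $\U_i$ is nice, and $\delta(\U_i)$ is a limit cardinal of its model. In either case $R_{i+1}$ is an initial segment of the image of $R_i$, cut at a limit cardinal. Now iterate above the least Woodin to obtain $P_{i+1}$ and $p_{i+1}$.

The direct limit of the $P_i$ is wellfounded. So for all large $i$ we have $\pi_i(\rho_i)=\rho_{i+1}$, that is, $\pi_i(R_i)=R_{i+1}$. By Lemma \ref{pin}(\ref{stable}), we also have $\val(\pi_i(p_i))=\beta$ for all large $i$. Fix $i$ large enough for both.

Recall that $a\leq_Tz$ codes the sequence of relations $F_\beta$. Thus $x\in F_\beta(R_i)$ if and only if, in the extensions of $P_i$ by $Ea'_{P_i}\times Col(\omega,\delta_{P_i})$ below $p_i$, the relation $V(a,e_0,y)$ holds for the codes $y$ of $(R_i,x)$. Since $V$ is captured at the second Woodin, this defines $F_\beta(R_i)$ in $P_i$ from $R_i$ and $p_i$. The condition $\pi_i(p_i)$ again has value $\beta$. So the same definition in $P_{i+1}$ gives
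\[
\pi_i(F_\beta(R_i))=F_\beta(R_{i+1}).
\]
Therefore $\pi_i(\theta_i)=\theta_{i+1}=k_i(\theta_i)$.

In the first case of \ref{cases}, $\pi_i$ agrees with $k_i$ on $R_i$. In the second case, $\pi_i\res R_i$ and $k_i$ are the embeddings along the branches $c_i$ and $b_i$ of $\U_i$. They agree at $\theta_i$, and $\theta_{i+1}<\delta(\U_i)$. By Lemma \ref{zipper}, they agree below $\theta_i$.

So $\xi_i<\pi_i(\xi_{i-1})$ for all large $i$. This gives a descending sequence of ordinals in the direct limit of the $P_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{classes}]
Let $\mathbb{T}_\beta$ be the tree of finite $\beta$-chains. It is wellfounded by Claim \ref{wf}, and it is $\bS$ in the codes. By Fact \ref{dst}(\ref{bdd}), its rank $g(\beta)$ is less than $\bd$.

Each $s\in\mathbb{T}$ belongs to $\mathbb{T}_\beta$ for almost all $\beta$. Send $s$ to the $W$-class of the function taking $\beta$ to the rank of $s$ in $\mathbb{T}_\beta$. This map decreases strictly along $\mathbb{T}$. So the rank of $\mathbb{T}$ is at most $[g]_W$. By Claim \ref{lower}, $\zeta\leq[g]_W<j_W(\bd)$.
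\end{proof}

\subsection{Main Theorem}\label{main}

\begin{proof}[Proof of Theorem \ref{bound}]
By Lemma \ref{envelope}, all sections of $U$ lie in one pointclass $\bm{\Gamma_{2n+1,m}}$. So $\zeta<\bk$ by Theorem \ref{levinson}, and Section \ref{sets} applies. By Lemma \ref{inject}, $\zeta$ injects into $\eta_\infty$. By Fact \ref{imt}(\ref{system}), $\eta_\infty<\bk$.

Apply Lemma \ref{classes} to the relation $E$ of Lemma \ref{names}, with $B_\alpha$ the set of names for $\alpha<\eta_\infty$. We obtain $\eta_\infty<j_W(\bd)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $\lambda=j_\mu(\bd)$. For $g:\bd\to\bd$, put
\[
A_g=\{a:\forall^*_\mu\beta\ \exists v\,\exists u\,(|v|=\beta\wedge|u|=g(\beta)\wedge V(a,v,u))\}.
\]
This set is in $\bG_\mu$ and depends only on $[g]_\mu$. Given $f:\bd\to\bd$, let $a$ code the sequence of sets $\{u:|u|=f(\beta)\}$. Then $a\in A_g$ if and only if $[f]_\mu=[g]_\mu$. So the sets $A_g$ form a sequence of distinct $\bG_\mu$ sets of length $\lambda$. Hence $h(\bG_\mu)\geq\lambda^+$.

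For the other inequality, let
\[
D_\beta=\{(a,y):\exists v\,(|v|=\beta\wedge V(a,v,y))\}
\]
and $U=\{(a,y):\forall^*_\mu\beta\ ((a,y)\in D_\beta)\}$. By Fact \ref{coding}, every set in $\bG_\mu$ is a section of $U$. Apply Lemma \ref{filtration} to the complements $X_\beta$ of the $D_\beta$. Then
\[
(a,y)\in U\iff\forall^*_\mu\beta\ \forall^*_\C t\ \big((a,y)\notin X^t_\beta\big).
\]
Let $W$ be the product $\mu\times\C$, transferred to $\bd$ by the G\"odel pairing function. Bounded sets are $W$-null, and $U$ is a $W$-limit. By Fact \ref{dst}(\ref{kunen}),
\[
j_W(\bd)\leq j_\mu(j_\C(\bd))=j_\mu(\bd^+).
\]
Since $\bd^+$ is regular, $j_\mu(\bd^+)$ is the supremum of the ordinals $j_\mu(\alpha)$ for $\alpha<\bd^+$. An injection of $\alpha$ into $\bd$ induces an injection of $j_\mu(\alpha)$ into $\lambda$. So $j_W(\bd)\leq\lambda^+$. By Theorem \ref{bound}, $U$ has no sequence of distinct sections of length $\lambda^+$.
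\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
We noted in the introduction that values of $h$ have uncountable cofinality. Conversely, suppose $\lambda\leq\bm{\delta^1_6}$ and $cof(\lambda)>\omega$. There are only countably many cardinals below $\bm{\delta^1_6}$, so $\lambda=\sigma^+$ for some cardinal $\sigma$. Theorems \ref{harrington}, \ref{even}, and \ref{levinson} cover the cases $\lambda\leq\bm{\delta^1_4}$ and $\lambda=\bm{\delta^1_6}$. So assume $\bm{\delta^1_3}<\sigma<\bm{\delta^1_5}$.

If $\sigma$ is a successor cardinal, Theorem \ref{jk} gives a measure $\mu$ with $j_\mu(\bm{\delta^1_3})=\sigma$. By Theorem \ref{formula}, $h(\bG_\mu)=\lambda$.

If $\sigma$ is a limit cardinal, choose successor cardinals $\sigma_i>\bm{\delta^1_3}$ increasing to $\sigma$. Choose pointclasses $\bG_i$ with $h(\bG_i)=\sigma_i^+$, and let $\bG$ be their union. Merging sequences of length $\sigma_i$ from each $\bG_i$ gives $h(\bG)>\sigma$. In any sequence of distinct $\bG$ sets, the terms which lie in $\bG_i$ have order type less than $\sigma$. So the length of the sequence injects into $\omega\times\sigma$. Thus $h(\bG)=\lambda$.
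\end{proof}

\section{Remarks on the Higher Levels}

We close with two consequences of the method and with the part of the inverse problem which remains open.

\subsection{The Pointclasses $\bG_\mu$}

By Fact \ref{dst}(\ref{union}), a universal $\bm{\Sigma^1_{2n+2}}$ set is a $\C$-limit. So the case $W=\C$ of Theorem \ref{bound} is the upper bound in Theorem \ref{even}, for $n\geq1$.

Theorem \ref{formula} also shows that the size of an ultrapower controls the Wadge degree of the corresponding quantifier.

\begin{corollary}
Let $\mu$ and $\mu'$ be measures on $\bd$ with $|j_\mu(\bd)|<|j_{\mu'}(\bd)|$. Then $\bG_\mu$ and its dual are both contained in $\bG_{\mu'}$.
\end{corollary}
\begin{proof}
Otherwise, by Wadge's Lemma, $\bG_{\mu'}$ is contained in $\bG_\mu$ or in its dual. A pointclass and its dual have the same value of $h$. So $h(\bG_{\mu'})\leq h(\bG_\mu)$, contradicting Theorem \ref{formula}.
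\end{proof}

\subsection{Open Problems}

Theorem \ref{formula} holds at every odd level above the first. The restriction to $\bm{\delta^1_6}$ in Theorem \ref{spectrum} comes only from the results of \cite{Jac99} and \cite{JK} on cardinal structure.

Suppose there are countably many cardinals between $\bm{\delta^1_{2n+1}}$ and $\bm{\delta^1_{2n+3}}$, and each successor cardinal strictly between them is an ultrapower of $\bm{\delta^1_{2n+1}}$ by a measure on it. This is the picture described by the canonical measure assignments of \cite{JL}. Then the proof of Theorem \ref{spectrum} applies to that interval without change. We have not proved this hypothesis for $n\geq2$.

Beyond the projective sets no such analysis of the cardinals is available, and we do not know how to prove the following.

\begin{conjecture}
Assume $AD^+$. Every uncountable successor cardinal below $\Theta$ is a value of $h$.
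\end{conjecture}

\end{document}
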